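\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{claim}{Claim}
\renewcommand{\theclaim}{\Alph{claim}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\rips}{\mathcal{R}}
\newcommand{\shadow}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Int}{int}

\begin{document}
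\title[The kernel of the shadow projection]{The kernel of the shadow projection and sharp universality of Euclidean Rips complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamaszek, Frick and Vakili proved that the projection from the Rips complex of a finite subset of $\RR^3$ to its shadow is surjective on fundamental groups, and conjectured that it is injective. We determine the kernel: it is normally generated by the $4$-cycles of an explicit type of six-point configuration. We then show that surjectivity is the only restriction, in that every epimorphism from a finitely presented group onto the fundamental group of a compact polyhedron in $\RR^3$ arises from such a projection. The same construction realizes every finite complex of dimension $d\geq2$, up to homotopy, as the Rips complex of a finite subset of $\RR^{2d-1}$. We prove that the dimension $2d-1$ is optimal for every $d\geq 2$.
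\end{abstract}
\maketitle

\section{Introduction}

A finite set of points in Euclidean space gives rise to two spaces at each distance scale. One is the Rips complex, which is abstract and depends only on a graph. The other is its shadow, a polyhedron in the ambient space. This paper is about the difference between them. We fix the scale to be $1$, write $|AB|$ for the Euclidean distance, and call $A$ and $B$ \emph{close} if $|AB|<1$. This includes the case $A=B$.

\begin{definition}[Rips complex, shadow]
Let $X\subseteq\RR^n$ be finite. The faces of the Rips complex $\rips(X)$ are the nonempty sets of pairwise close points of $X$. The projection $p\colon\rips(X)\to\RR^n$ is the simplexwise linear extension of the inclusion of $X$. Its image is the shadow $\shadow(X)$.
\end{definition}

Chambers, de Silva, Erickson and Ghrist \cite{CDEG} showed that $p$ is always bijective on components. When discussing fundamental groups we therefore assume that $\rips(X)$ is connected. The following is known.

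\begin{theorem}\label{thm:known}
The homomorphism $p_*\colon\pi_1(\rips(X))\to\pi_1(\shadow(X))$
\begin{itemize}
\item[(a)] is bijective for $n=2$ and need not be surjective for $n\geq4$ \cite{CDEG},
\item[(b)] is surjective for $n=3$ \cite[Theorem I]{AFV}.
\end{itemize}
\end{theorem}

Whether $p_*$ is bijective for $n=3$ is the case left open in \cite{CDEG}. Adamaszek, Frick and Vakili conjectured that it is injective for all $n$, and proposed a local statement which would also make $p$ surjective on $\pi_2$ for $n=3$ \cite[Conjectures 7.2 and 7.1]{AFV}. Later work on shadows has treated planar samples with path metrics \cite{KoMM} and limits over finer and finer samples \cite{KaMM}. Our first theorem completes part (b) by computing the kernel.

\begin{definition}[Clasp]\label{def:clasp}
Six distinct points $A,B,C,P,Q,R\in\RR^3$ form a clasp if
\begin{itemize}
\item the pairs which are not close are exactly $CR$, $AP$, $AQ$, $BP$, $BQ$,
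\item the segment $PQ$ meets $\conv\{A,B,C\}$ and the segment $AB$ meets $\conv\{P,Q,R\}$.
\end{itemize}
The $4$-cycle $CARP$ is the square of the clasp.
\end{definition}

\begin{mainthm}\label{thm:kernel}
Let $X\subseteq\RR^n$ be finite.
\begin{itemize}
\item[(a)] If $n=3$, then $\ker p_*$ is the normal subgroup generated by the squares of the clasps in $X$. Thus $\pi_1(\shadow(X))$ is obtained from $\pi_1(\rips(X))$ by killing these squares.
\item[(b)] For every $n$, the kernel of $p_*$ is contained in the normal subgroup generated by the induced $4$-cycles of $\rips(X)$.
\end{itemize}
\end{mainthm}

In particular $p_*$ is an isomorphism for subsets of $\RR^3$ without clasps. Planar sets have none, so this contains the planar theorem of \cite{CDEG}. Clasps do exist in $\RR^3$, and Example~\ref{ex:clasp} uses them to disprove both conjectures. Theorem~\ref{thm:kernel} is proved in Section~\ref{sect:kernel}, after topological and geometric preparations in Sections~\ref{sect:prelim} and~\ref{sect:geometry}.

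\smallskip
The second theorem is the converse of Theorem~\ref{thm:known}(b). It gives the complete list of homomorphisms $p_*$ in dimension three.

\begin{mainthm}\label{thm:epi}
Let $K$ be a finite connected complex of dimension at most $2$, let $L\subseteq\RR^3$ be a compact connected polyhedron, and let $\varphi\colon\pi_1(K)\to\pi_1(L)$ be a homomorphism. Then $\varphi$ is surjective if and only if there are a finite set $X\subseteq\RR^3$, a homotopy equivalence $\rips(X)\simeq K$ and an isomorphism $\pi_1(\shadow(X))\cong\pi_1(L)$ which identify $p_*$ with $\varphi$.
\end{mainthm}

For example, every finite connected $2$-complex is modelled by a Rips complex in $\RR^3$ with simply connected shadow. Arbitrary finitely presented fundamental groups were obtained in $\RR^4$ in \cite[Theorem III]{AFV}.

\smallskip
That result came from the fact that every compact polyhedron in $\RR^n$ is homotopy equivalent to a Rips complex in $\RR^n$ \cite[Theorem II]{AFV}. By a theorem of Stallings (see \cite{DR}), every finite $d$-complex is homotopy equivalent to a polyhedron in $\RR^{2d}$, and hence to a Rips complex there. No better bound can come from embeddings: Bestvina, Kapovich and Kleiner \cite{BKK} showed that $(S^1\vee S^1)^d$ does not even immerse in $\RR^{2d-1}$ up to homotopy. It turns out that Rips complexes save exactly one dimension.

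\begin{mainthm}\label{thm:dim}
Let $d\geq2$.
\begin{itemize}
\item[(a)] Every finite complex of dimension at most $d$ is homotopy equivalent to $\rips(X)$ for some finite $X\subseteq\RR^{2d-1}$.
\item[(b)] The $d$-complex $(S^1\vee S^1)^d$ is not homotopy equivalent to $\rips(X)$ for any finite $X\subseteq\RR^{2d-2}$.
\end{itemize}
\end{mainthm}

Theorems~\ref{thm:epi} and~\ref{thm:dim}(a) follow from one construction, given in Section~\ref{sect:universal}, in which clasps let two sheets pass through each other. Theorem~\ref{thm:dim}(b) is proved in Section~\ref{sect:obstruction}.

\section{Topological preliminaries}\label{sect:prelim}

We say that some faces \emph{meet} if their convex hulls have a common point. A \emph{bridge} from a face $\sigma$ to a face $\tau$ is a close pair $(a,b)\in\sigma\times\tau$, viewed as a path of length at most one. Note that a point of $\conv\sigma$ is close to all vertices of $\sigma$.

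A point $\lambda\in\rips(X)$ is a probability measure supported on a face, and $p(\lambda)$ is its mean. Its variance $\var\lambda$ satisfies
\begin{equation}\label{eq:var}
\sum_a\lambda(a)\,|ya|^2=\|y-p(\lambda)\|^2+\var\lambda\qquad\text{for all }y\in\RR^n.
\end{equation}
Averaging over $y$ with respect to $\lambda$ gives $\var\lambda<\frac12$. This computation was used in \cite{CDEG} to show that faces which meet have a bridge. We need a slightly finer statement.

\begin{lemma}\label{lem:var}
There is $\kappa>0$, depending only on $X$, with the following property. If $p(\lambda)=p(\mu)$ and $\var\lambda\leq\var\mu$, then every $b\in\supp\mu$ is close to a vertex $a$ with $\lambda(a)\geq\kappa$.
\end{lemma}
\begin{proof}
Let $1-c<1$ be the largest squared distance between close points of $X$. By \eqref{eq:var},
\[\sum_a\lambda(a)|ba|^2\leq\sum_{b'}\mu(b')|bb'|^2\leq1-c.\]
So the vertices close to $b$ have total $\lambda$-mass at least $c$. Take $\kappa=c/|X|$.
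\end{proof}

Let $\NN$ be a normal subgroup of $\pi_1(\rips(X))$. Two edge paths, each from a vertex of $\sigma$ to a vertex of $\tau$, are \emph{equivalent} if joining their ends inside $\sigma$ and $\tau$ produces a loop whose conjugacy class lies in $\NN$. An equivalence class is a \emph{route} from $\sigma$ to $\tau$. Routes are composed by inserting an edge of the middle face. They form a groupoid with vertex groups $\pi_1(\rips(X))/\NN$.

\begin{lemma}\label{lem:descent}
Suppose that a route $g(\sigma,\tau)$ is given for each pair of faces which meet, so that
\begin{itemize}
\item[(i)] $g(\sigma,\tau)$ is represented by a constant path if $\sigma\subseteq\tau$,
\item[(ii)] $g(\sigma,\tau)g(\tau,\rho)=g(\sigma,\rho)$ whenever the three faces $\sigma,\tau,\rho$ meet.
\end{itemize}
Then $\ker p_*\subseteq\NN$.
\end{lemma}
\begin{proof}
Choose open neighbourhoods $O_\sigma$ of the sets $\conv\sigma$ with the same pattern of intersections. Cut a loop in $\shadow(X)$, based at $x_0\in X$, into arcs lying in $O_{\sigma_0},\dots,O_{\sigma_m}$, where $\sigma_0=\sigma_m=\{x_0\}$. Assign to it the product $g(\sigma_0,\sigma_1)\cdots g(\sigma_{m-1},\sigma_m)$. By (ii) the product is unchanged when the subdivision is refined or an arc is assigned to another face. It is therefore well defined and locally constant under homotopies. We obtain a homomorphism $\pi_1(\shadow(X))\to\pi_1(\rips(X))/\NN$, whose composition with $p_*$ is the quotient map by (i).
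\end{proof}

\section{Intersecting simplices in three dimensions}\label{sect:geometry}

Our starting point is the following result. We also borrow the perpendicular bisector argument from its proof.

\begin{proposition}[{\cite[Proposition 3.2]{AFV}}]\label{prop:apex}
If two faces in $\RR^3$ meet, one with at most three vertices and the other with at most two, then one of their vertices is close to all the others.
\end{proposition}

Such a vertex is called an \emph{apex}. The two triangles $ABC$ and $PQR$ of a clasp meet without having one.

\begin{lemma}\label{lem:dies}
The square of a clasp is null-homotopic in the shadow.
\end{lemma}
\begin{proof}
Take $y\in PQ\cap\conv\{A,B,C\}$ and $z\in AB\cap\conv\{P,Q,R\}$. The faces $ABC$, $ABR$, $PQC$ and $PQR$ deform the square into the polygon $CzRy$. This is filled by the triangles $Czy\subseteq\conv\{A,B,C\}$ and $Rzy\subseteq\conv\{P,Q,R\}$.
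\end{proof}

\begin{example}\label{ex:clasp}
Let $0<\eps\leq\frac1{10}$ and $a=\sqrt{2\eps-2\eps^2}$. Put
\[A,B=(\pm a,0,\eps),\qquad C=(0,0,1),\qquad P,Q=(0,\pm a,1-\eps),\qquad R=(0,0,0).\]
Then $|AP|=|CR|=1$ and $|AC|^2=|PR|^2=1-\eps^2$, while $|AB|,|AR|<1$. By symmetry the points form a clasp. The Rips complex consists of two discs glued at $C$ and $R$, so it is homotopy equivalent to a circle, generated by the square. The shadow consists of two convex quadrilaterals which intersect in the segment $CR$, so it is contractible. Hence $p_*$ is not injective.

Now take $\eps=\frac1{10}$ and add the point $(\frac12,\frac12,\frac12)$. It is close to $C,A,R,P$ and not to $B,Q$. The square is coned off and the Rips complex becomes contractible. The four new triangles form an embedded disc, as one sees by projecting along $(1,1,0)$. This disc meets the planes $x=0$ and $y=0$ only in its boundary. The new shadow is thus homotopy equivalent to $S^2$, and $p$ is not surjective on $\pi_2$.
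\end{example}

The next lemma says that clasps are the only source of ambiguity on six points.

\begin{lemma}\label{lem:six}
Let $X\subseteq\RR^3$ and let $\NN$ contain the squares of all clasps in $X$. If the faces $\sigma,\tau$ meet and $|\sigma|+|\tau|\leq6$, then all bridges from $\sigma$ to $\tau$ are equivalent.
\end{lemma}
\begin{proof}
Bridges with the same first or the same last vertex are equivalent, since $\rips(X)$ is a flag complex. If $v\in\sigma\cap\tau$, then any bridge $(a,b)$ is equivalent to $(v,b)$ and so to $(v,v)$. Assume then that $\sigma\cap\tau=\emptyset$, and that the bipartite graph of bridges has at least two components containing edges.

No component is a single edge $(a,b)$. Otherwise all vertices of $\sigma$ would be strictly nearer to $a$ than to $b$, and all vertices of $\tau$ strictly nearer to $b$, so the bisector of $ab$ would separate the two hulls. Hence the graph consists of two paths with three vertices each.

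Suppose that the middle vertices of both paths lie in the same face, say $\tau$. Then $\tau$ is an edge, and each of its ends is close to just two of the four vertices of $\sigma$. Its ends lie outside $\conv\sigma$, so it meets a triangle of $\sigma$. This edge and triangle have no apex, a contradiction.

So $\sigma=\{A,B,C\}$ and $\tau=\{P,Q,R\}$, with bridges $CP$, $CQ$, $AR$, $BR$. By Proposition~\ref{prop:apex} the segments $AC,BC$ miss $\conv\tau$, and $PR,QR$ miss $\conv\sigma$. Suppose that $AB$ also misses $\conv\tau$. Then $\sigma$ spans a plane, and the intersection of that plane with $\conv\tau$ lies in $\conv\sigma$, since it is convex and meets $\conv\sigma$ but none of its sides. A plane which meets $\conv\tau$ must meet $PR$ or $QR$, so this is impossible. Thus $AB$ meets $\conv\tau$, and likewise $PQ$ meets $\conv\sigma$. The six points form a clasp, and the bridges $CP$ and $AR$ differ by its square.
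\end{proof}

\begin{remark}
A clasp is never planar. Since $P$ and $Q$ lie outside $\conv\{A,B,C\}$, in the plane the segment $PQ$ would meet $AC$ or $BC$, and there would be no apex.
\end{remark}

Triple points cause no further ambiguity.

\begin{lemma}\label{lem:three}
If three faces $\sigma,\tau,\rho$ with at most three vertices each meet, then there are pairwise close vertices $a\in\sigma$, $b\in\tau$, $v\in\rho$.
\end{lemma}
\begin{proof}
Put the origin at a common point and choose measures $\lambda$ on $\sigma$ and $\mu$ on $\tau$ with mean $0$. Let $v$ be a vertex of least norm in $\sigma\cup\tau\cup\rho$, and assume the faces are named so that $v\in\rho$. Let $\sigma'\subseteq\sigma$ and $\tau'\subseteq\tau$ consist of the vertices close to $v$. We must find a bridge from $\sigma'$ to $\tau'$. Suppose there is none.

Since $\|v\|^2\leq\var\lambda<\frac12$, the set $\sigma'$ is nonempty by \eqref{eq:var}. If $\sigma'=\{a\}\neq\sigma$, then all vertices of $\sigma$, and hence the origin, are strictly nearer to $a$ than to $v$. This contradicts the choice of $v$. So either $\sigma'=\sigma$, or $\sigma'$ has two elements and $\sigma=\sigma'\cup\{C\}$. In the second case $|vC|\geq1$ gives
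\[\tfrac12\leq\|C\|=\Big\|\sum_a\lambda(a)(C-a)\Big\|\leq1-\lambda(C).\]
In either case we can condition $\lambda$ on $\sigma'$. Let $m$ and $s$ be the resulting mean and variance. In the first case $m=0$. In the second, $m$ is a nonpositive multiple of $C$, and \eqref{eq:var} gives
\begin{equation}\label{eq:tip}
s<\tfrac14,\qquad(\|C\|+\|m\|)^2+s<1.
\end{equation}
In both cases $s+\|m\|^2<\frac12$. Define $m'$, $s'$ and, if $\tau'\neq\tau$, the vertex $R\in\tau-\tau'$ in the same way.

Averaging the inequalities $|ab|^2\geq1$ over $\sigma'\times\tau'$ yields
\begin{equation}\label{eq:far}
s+s'+\|m-m'\|^2\geq1.
\end{equation}
This forces $m\cdot m'<0$. So both $C$ and $R$ exist, and $C\cdot R<0$. From \eqref{eq:tip} and \eqref{eq:far} we get
\[\|C\|+\|R\|<\sqrt{1-s}+\sqrt{1-s'}-\sqrt{1-s-s'}\leq\sqrt3-\tfrac1{\sqrt2}<1.03,\]
because the middle expression is nondecreasing in $s$ and in $s'$. As $\|C\|,\|R\|\geq\frac12$, the norms of $C$, $R$ and $v$ are all less than $t=0.53$, and $\|C+R\|<\sqrt2\,t$. We arrive at the contradiction
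\[2\leq|vC|^2+|vR|^2=2\|v\|^2+\|C\|^2+\|R\|^2-2v\cdot(C+R)<(4+2\sqrt2)t^2<2.\qedhere\]
\end{proof}

\section{The kernel of the projection and Theorem~\ref{thm:kernel}}\label{sect:kernel}

In both parts we verify the hypotheses of Lemma~\ref{lem:descent}. Our routes will satisfy $g(\tau,\sigma)=g(\sigma,\tau)^{-1}$ by construction, so condition (ii) does not depend on the order of the three faces.

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(b)]
Let $\NN$ be normally generated by the induced $4$-cycles. It contains all closed walks of length at most four, since the others are null-homotopic. So all bridges from $\sigma$ to $\tau$ are equivalent. If the faces meet, a bridge exists by Lemma~\ref{lem:var} and defines $g(\sigma,\tau)$. Condition (i) is clear.

For (ii), take measures $\lambda,\mu,\nu$ on $\sigma,\tau,\rho$ with a common mean, ordered so that $\var\lambda\leq\var\mu\leq\var\nu$. Pick $c\in\supp\nu$. By Lemma~\ref{lem:var} it is close to some $b\in\supp\mu$ and some $a'\in\sigma$, and $b$ is close to some $a\in\sigma$. The closed walk $abca'$ represents $g(\sigma,\tau)g(\tau,\rho)g(\rho,\sigma)$ and lies in $\NN$.
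\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}(a)]
Let $\NN$ be normally generated by the squares of clasps. Lemma~\ref{lem:dies} gives $\NN\subseteq\ker p_*$, and $p_*$ is surjective by Theorem~\ref{thm:known}(b). It remains to construct the routes.

Let $\sigma,\tau$ be faces which meet. Call a pair of subfaces $\sigma'\subseteq\sigma$, $\tau'\subseteq\tau$ \emph{small} if they meet and $|\sigma'|+|\tau'|\leq6$. By Lemmas~\ref{lem:var} and~\ref{lem:six} the bridges of a small pair define one route from $\sigma$ to $\tau$, and nested small pairs define the same route.

Consider the polytope of pairs of probability measures on $\sigma$ and $\tau$ with equal means. It is cut out of an orthant by five linear equations. Its vertices therefore have at most five nonzero coordinates, and the points of its edges have at most six. Thus each vertex is supported on a small pair, and adjacent vertices define the same route. Every small pair determines a nonempty face of the polytope, so it contains the support of a vertex. Since the graph of a polytope is connected, all small pairs define the same route. We call it $g(\sigma,\tau)$. It satisfies (i).

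Call three faces which meet \emph{good} if they satisfy (ii). A small pair remains small when $\sigma$ and $\tau$ are enlarged. Hence goodness is unaffected by enlarging the faces, or by shrinking them as long as they still meet. A triple $\sigma,\tau,\rho$ with a common point $x$ is good in each of the following cases.

\emph{Case 1. All three faces have at most three vertices.} By Lemma~\ref{lem:six} the three routes can be represented by the sides of the triangle found in Lemma~\ref{lem:three}.

\emph{Case 2. Some $v\in X$ lies in all three hulls.} Add $v$ to each face, then shrink each to $\{v\}$.

\emph{Case 3. The faces $\sigma,\tau$ have at most three vertices and share a vertex $v$.} The segment $xv$ lies in both of their hulls. If $v\in\conv\rho$, use Case 2. Otherwise the segment meets the boundary of $\conv\rho$ in $\RR^3$, and hence the hull of at most three vertices of $\rho$. Shrink $\rho$ and use Case 1.

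Now take any three faces which meet. The polytope of triples of measures with equal means is defined by nine equations. Passing to the support of a vertex, we may assume $|\sigma|+|\tau|+|\rho|\leq9$. Unless Case 1 or 2 applies, we can relabel so that $|\sigma|\leq3$ and $\tau=\{P,Q\}$, with $|xP|<\frac12$.

If some vertex of $\sigma$ is close to both $P$ and $Q$, add it to $\tau$ and use Case 3. Suppose there is no such vertex. By \eqref{eq:var} the point $P$ is close to some vertex of $\sigma$, so $Q$ is not an apex of $\sigma$ and $\tau$. Neither is any vertex of $\sigma$, and so $P$ is the apex. Enlarge $\sigma$ to $\sigma\cup\{P\}$, whose hull contains the segment $xP$. Unless Case 2 applies, this segment contains a point $x'$ in the hull of a subface $\rho'\subseteq\rho$ with at most three vertices. Shrink $\rho$ to $\rho'$. Since $|x'P|<\frac12$, we can repeat the argument for $\rho'$ and $\tau$. Either Case 3 applies, or $P$ can be added to $\rho'$ as well, and then Case 2 applies.

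So (ii) always holds, and Lemma~\ref{lem:descent} gives $\ker p_*\subseteq\NN$.
\end{proof}

\section{Universality}\label{sect:universal}

We use the following form, proved in \cite{AFV}, of a lemma of Latschev \cite{Lat}.

\begin{lemma}[{\cite[Lemma 5.3]{AFV}}]\label{lem:star}
For every bounded star-shaped set in $\RR^n$ there is $\delta>0$ such that each of its finite $\delta$-dense subsets has a contractible Rips complex.
\end{lemma}

The next lemma is a variant of \cite[Theorem II]{AFV}, with essentially the same proof, which keeps track of the map.

\begin{lemma}\label{lem:sample}
Let $W\subseteq\RR^n$ be a compact polyhedron which is the closure of its interior, and let $\pi$ be a retraction of a neighbourhood onto $W$. After dilating by any sufficiently large factor, there is a finite set $Y\subseteq\Int W$ such that $\pi p\colon\rips(X)\to W$ is defined and is a homotopy equivalence for every finite $X$ with $Y\subseteq X\subseteq W$.
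\end{lemma}
\begin{proof}
Triangulate $W$, with barycentric coordinates $t_v$. For $0<s<\frac1{n+1}$ the polyhedra $W_v(s)=\{t_v\geq s\}$ cover $W$. Their intersection $W_\sigma(s)$ over $v\in\sigma$ is star-shaped about the barycentre of $\sigma$ if $\sigma$ is a simplex, and is empty otherwise. Moreover, the points of $\Int W$ are dense in it.

Fix $s$. After a large dilation every subset of $W$ of diameter less than $1$ lies in some $W_v(s)$, and $\pi$ maps the $1$-neighbourhood of $W_v(s)$ into $W_v(s/2)$. Choose $Y$ dense enough for Lemma~\ref{lem:star} in every $W_\sigma(s)$. The complexes $\rips(X\cap W_v(s))$ cover $\rips(X)$, and $\pi p$ maps $\rips(X\cap W_\sigma(s))$ to $W_\sigma(s/2)$. These two spaces are both empty or both contractible. By induction with the gluing lemma, $\pi p$ is a homotopy equivalence.
\end{proof}

Let $\Lambda$ be a nonempty finite complex of dimension at most $k$, where $k\geq1$. Call a simplexwise linear map $\alpha\colon\Lambda\to\RR^{2k}$ \emph{orthogonal} if it is injective apart from finitely many double points, and the two preimages of each double point are interior to $k$-simplices with orthogonal images. After subdivision, every map from $\Lambda$ to an open subset of $\RR^{2k}$ is homotopic to an orthogonal one. Indeed, general position leaves only transverse double points. Each can be made orthogonal by a PL homeomorphism of $\RR^{2k}$ which is supported in a small ball and is affine near that point.

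We now attach the cone $C\Lambda$ along $\alpha$ so that the Rips complex does not see the double points. The construction uses two layers of points at distance almost $1$, a device familiar from examples of Rips complexes with large homology \cite{CDO,Goff}.

\begin{proposition}\label{prop:cone}
Let $E\subseteq\RR^{2k}$ be an open cube and $N\subseteq E$ an open set. Let $W\subseteq\RR^{2k}\times\RR$ and $\pi$ be as in Lemma~\ref{lem:sample}, and suppose that for some $h>0$
\[N\times[-h,0]\subseteq W,\qquad W\cap(E\times(0,h))=\emptyset.\]
Let $\alpha\colon\Lambda\to N=N\times\{0\}$ be orthogonal. After dilating by any sufficiently large factor, there is a finite set $X=X_-\cup X_+$, with $X_-\subseteq W$ and $X_+\subseteq E\times(0,h)$, such that the following hold.
\begin{itemize}
\item[(a)] The map $\pi p\colon\rips(X_-)\to W$ is a homotopy equivalence, and it extends to a homotopy equivalence $\rips(X)\to W\cup_\alpha C\Lambda$.
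\item[(b)] Let $k=1$ and let $\omega$ be a path in $\Lambda$ between the two preimages of a double point. Then the loop in $\rips(X_-)$ corresponding to $\alpha\omega$ is freely homotopic in $\rips(X)$ to the square of a clasp, up to orientation.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a closed cube $E'\subseteq E$ containing $\alpha(\Lambda)$. Dilate so that Lemma~\ref{lem:sample} applies, $h>4$, and $E'$ is at distance more than $1$ from the complement of $E$. Let $Y_-\subseteq\Int W$ be the set given by that lemma. Let $T=E'\times[1,2]$, and choose a finite set $Y_+\subseteq\Int T$ dense enough for Lemma~\ref{lem:star}. The points of $Y_-$ are at distance more than $1$ from $T$, and those of $Y_+$ have height more than $1$. For small $\eps>0$ this remains true after moving $T$ and $Y_+$ down by $2\eps$, which we do. We will impose finitely many further smallness conditions on $\eps$.

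Measure distances in each simplex of $\Lambda$ through $\alpha$. For each double point, denote its preimages by $u_0,u_1$, and choose closed round discs $G_0,G_1$ centred at them. We take all these discs to be pairwise disjoint and to lie in open $k$-simplices. Choose a function $\gamma\colon\Lambda\to[0,1]$ which is supported in the interiors of the discs $G_1$, is smooth there, and equals $1$ near each $u_1$. These choices do not depend on $\eps$. Two points of $\Lambda$ are \emph{crossed} if one lies in $G_0$ and the other in $G_1$, for the same double point.

Put $a=\sqrt{2\eps-2\eps^2}$ and $r=\sqrt{2\eps-\eps^2}$, so that $a<r$. Let $H_0,H_1$ be the open discs of radius $a$ about $u_0,u_1$. A \emph{centre} is either one of the points $u_0$, or a point of $\Lambda$ outside all the discs $\overline{H}_0$ and $H_1$. It is \emph{special} if it is a point $u_0$ or lies in a disc $G_1$.

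Give each special centre $v$ the radius $r_v=r$. For any other centre choose $0<r_v\leq r$ so that the open ball $B(\alpha(v),r_v)$ misses the images of $\supp\gamma$, of the discs $H_0$, and of all simplices not containing $v$. For $u\in\Lambda$ and a centre $v$ define
\begin{gather*}
u^-=\big(\alpha(u),\,-\eps\gamma(u)\big)\in W,\qquad v^+=\big(\alpha(v),\,\sqrt{1-r_v^2}-\eps\gamma(v)\big)\in T,\\
U_v=\{u\in\Lambda:\ |u^-v^+|<1,\text{ and }u,v\text{ are not crossed}\}.
\end{gather*}
The heights of $u^-$ and $v^+$ differ by at least $1-2\eps$. Hence
\begin{equation}\label{eq:near}
|u^-v^+|<1\quad\Longrightarrow\quad\|\alpha(u)-\alpha(v)\|<2\sqrt\eps.
\end{equation}

\begin{claim}\label{cl:cover}
For small $\eps$ the sets $U_v$ form an open cover of $\Lambda$ whose nonempty finite intersections are contractible. The only member meeting $H_0$ is $U_{u_0}$, and it contains $\overline{H}_0$.
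\end{claim}
\begin{proof}
By \eqref{eq:near} and compactness, $U_v$ lies in a neighbourhood of $v$ in $\Lambda$ which shrinks uniformly as $\eps\to0$. If $v$ is not special, it follows that $\gamma$ vanishes on $U_v$, and so $U_v=\alpha^{-1}(B(\alpha(v),r_v))$. If $v$ is special, then $U_v$ lies in the open $k$-simplex containing $v$. On that simplex $u\mapsto|u^-v^+|^2$ has Hessian $2I+O(\eps)$, so $U_v$ is open and convex. For $v=u_0$ and for $v\in\partial H_1$ it is the disc of radius $r$ about $v$. These discs cover $\overline{H}_0$ and $H_1$. Every other point is a centre $v$ and lies in $U_v$. This proves everything except contractibility.

Each $U_v$ meets each simplex in a convex set. So an intersection involving a special centre is convex. Now let $u$ belong to an intersection $U$ involving no special centre. Every simplex which meets $U$ contains all the centres involved, and hence the smallest simplex $\tau$ containing them. The point of $\alpha(\tau)$ nearest to $\alpha(u)$ is at least as near as $\alpha(u)$ to the image of each centre. Its preimage in $\tau$ therefore lies in $U$, and $U$ contracts to it along segments.
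\end{proof}

Choose a finite set $V$ of centres such that the sets $U_v$, $v\in V$, cover $\Lambda$. By Claim~\ref{cl:cover} there is a finite set $F\subseteq\Lambda$ which avoids all the discs $H_0$ and meets every nonempty intersection of these sets. Note that $V$ contains all the points $u_0$. If $k=1$, we also put $\partial H_1$ in $V$ and $\partial H_0\cup\{u_1\}$ in $F$ for each double point. Define
\[X_-=Y_-\cup\{u^-:u\in F\},\qquad X_+=Y_+\cup\{v^+:v\in V\}.\]
Then $\pi p\colon\rips(X_-)\to W$ is a homotopy equivalence and $\rips(X_+)$ is contractible.

\begin{claim}\label{cl:pairs}
The close pairs in $X_-\times X_+$ are exactly the pairs $(u^-,v^+)$ with $v\in V$ and $u\in F\cap U_v$.
\end{claim}
\begin{proof}
No such pair involves $Y_-$ or $Y_+$, so we only have to exclude crossed pairs $u\in F$, $v\in V$. By \eqref{eq:near} and orthogonality we may assume that $\gamma=1$ at the point lying in $G_1$. If that point is $u$, the heights of $u^-$ and $v^+$ differ by at least $(1-\eps)+\eps=1$. If it is $v$, then $u\notin H_0$ and $v\notin H_1$, and therefore $|u^-v^+|^2\geq2a^2+(1-2\eps)^2=1$.
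\end{proof}

Let $M\subseteq\rips(X_-)\times\rips(X_+)$ be the union of the cells $\sigma\times\tau$ for which $\sigma\cup\tau$ is a face. Then $\rips(X)$ is the double mapping cylinder of the two projections from $M$. Collapsing $\rips(X_+)$ turns it into the mapping cone of $M\to\rips(X_-)$.

By Claim~\ref{cl:pairs} and \eqref{eq:near}, the image $M_-$ of this projection is the union of the full simplices on the sets $\{u^-:u\in F\cap U_v\}$. The fibres of $M\to M_-$ are also simplices, by \eqref{eq:near}, so this PL map is a homotopy equivalence.

By the choice of $F$, the cover of $M_-$ by those simplices has the same nerve as $\{U_v\}_{v\in V}$. A partition of unity gives a homotopy equivalence from $\Lambda$ to this nerve, by Claim~\ref{cl:cover} and the nerve theorem. Follow it by Dowker's homotopy equivalence \cite{Dow} from the barycentric subdivision of the nerve to $M_-$, which sends a face $I\subseteq V$ to a vertex $u^-$ with $u\in F\cap\bigcap_{v\in I}U_v$. We obtain a homotopy equivalence $j\colon\Lambda\to M_-$ such that $pj$ is within $O(\sqrt\eps)$ of $\alpha$. The two maps are then linearly homotopic inside $N\times[-\eps,0]\subseteq W$. Thus $\pi pj\simeq\alpha$, and (a) follows from the homotopy invariance of mapping cones.

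For (b), let $A,B$ be the points $u^-$ with $u\in\partial H_0$, let $P,Q$ be the points $v^+$ with $v\in\partial H_1$, and let $C=u_0^+$, $R=u_1^-$. They form a congruent copy of the clasp in Example~\ref{ex:clasp}. Orient $\omega$ from $u_0$ to $u_1$, and cut it into arcs lying in $U_{v_0},\dots,U_{v_m}$, where $v_i\in V$, $v_0^+=C$ and $v_m^+=P$. Choose $w_i\in F\cap U_{v_{i-1}}\cap U_{v_i}$ for $1\leq i\leq m$, and put $w_0^-=A$, $w_{m+1}^-=R$. The loop $w_0^-\cdots w_{m+1}^-$ follows $\alpha\omega$ within $O(\sqrt\eps)$, so it corresponds to $\alpha\omega$. The faces $w_i^-w_{i+1}^-v_i^+$ and $v_{i-1}^+v_i^+w_i^-$ deform it into the loop $A\,v_0^+\cdots v_m^+R$. Since $\rips(X_+)$ is contractible, this is homotopic to $ACPR$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}(a)]
Components can be placed far apart, so let $K$ be connected. Put $k=d-1$. The $k$-skeleton of $K$ is connected, so $K$ is homotopy equivalent to the mapping cone of a map from a wedge $\Lambda$ of $k$-spheres to that skeleton. Here $\Lambda$ is a point if there are no $d$-cells. By Stallings' theorem \cite{DR} the skeleton is homotopy equivalent to a compact polyhedron in $\RR^{2k}$. Let $N$ be the interior of a regular neighbourhood of this polyhedron, and represent the attaching map by an orthogonal map $\alpha\colon\Lambda\to N$. Apply Proposition~\ref{prop:cone}(a) to $W=\overline N\times[-1,0]$.
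\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:epi}]
Surjectivity is necessary by Theorem~\ref{thm:known}(b). Assume that $\varphi$ is surjective, and replace $L$ by a regular neighbourhood. As a compact connected $3$-manifold with boundary, $L$ is a handlebody with $2$-handles attached. Let $\Gamma$ be the union of their cocore arcs. Then $L-\Gamma$ is homotopy equivalent to a wedge of circles $z_1,\dots,z_g$, and these generate $\pi_1(L)$.

\emph{Step 1. Building $K$ from $L-\Gamma$.} We may take $K$ to be the complex of a presentation with generators $x_1,\dots,x_m$, where $m\geq1$. Choose words $w_i(x)$ such that $\varphi(w_i)$ is the class of $z_i$. Adding generators $z_i$ and relations $z_i=w_i(x)$ does not change the homotopy type of $K$. Neither does the change of basis which multiplies each $x_j$ by a word in the $z_i$, so we can arrange $\varphi(x_j)=1$. Add $m$ small boundary-parallel arcs to $\Gamma$ and identify their meridians with the $x_j$.

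Up to homotopy, $K$ is now obtained from $L-\Gamma$ by attaching $2$-cells, and $\varphi$ is induced by the inclusion $L-\Gamma\subseteq L$. The attaching loops are null-homotopic in $L$. They are therefore words in finitely many conjugates $y_1,\dots,y_q$ of meridians of $\Gamma$. We include a meridian of every arc in this list.

\emph{Step 2. Moving the attaching loops into a plane.} Take a small axis-parallel cube $D\subseteq\Int L-\Gamma$ about the basepoint. Represent the $y_i$ by lassos along embedded arcs which are disjoint except at the basepoint, and each of which meets $D$ in one segment ending on the bottom face. Pull $\Gamma$ back along these arcs by an ambient isotopy, until $\Gamma\cap D$ consists of $q$ small, separate, unknotted arches standing vertically on the bottom face. All the $y_i$ now come from $\pi_1(D-\Gamma)$.

Let $W$ be the closure of the complement in $L$ of $D$ and a thin tube around $\Gamma$. Let $E$ be the open bottom face of $D$, and let $N$ be $E$ with the $2q$ closed feet of the tubes removed. The space $D-\Gamma$ deformation retracts to the union of $\partial D-\Gamma$ and $q-1$ discs, each of which cuts off one arch and has its boundary in $N$. In particular $\pi_1(N)\to\pi_1(D-\Gamma)$ is surjective. So $K$ is obtained from $W$, up to homotopy, by attaching $2$-cells along loops in $N$. In other words,
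\[K\simeq W\cup_\alpha C\Lambda\]
for a map $\alpha$ from a wedge of circles $\Lambda$ to $N$. The map $\pi_1(W)\to\pi_1(K)$ is surjective, and its composition with $\varphi$ is induced by $W\subseteq L$.

For each foot, attach an arc to $\Lambda$ by one end, and extend $\alpha$ so that this arc goes once around the foot and crosses itself. This does not change the homotopy type of the mapping cone. Make $\alpha$ orthogonal, keeping these crossings. Proposition~\ref{prop:cone} gives a finite set $X\subseteq L$ with $\rips(X)\simeq K$.

\emph{Step 3. The shadow.} If the dilation factor is large, then $\shadow(X)$ and the linear homotopy from $p$ to $\pi p$ on $\rips(X_-)$ both lie in a neighbourhood which retracts to $L$. The retraction gives a homomorphism $\psi\colon\pi_1(\shadow(X))\to\pi_1(L)$. We have $\psi p_*=\varphi$, since both sides restrict to the map induced by inclusion on $\pi_1(W)$.

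The kernel of $\pi_1(W)\to\pi_1(L)$ is normally generated by the meridians of the arcs of $\Gamma-\Int D$, and each of these arcs ends at a foot. Hence the loops around the feet normally generate $\ker\varphi$. By Proposition~\ref{prop:cone}(b) and Lemma~\ref{lem:dies} they lie in $\ker p_*$. Since $p_*$ and $\varphi$ are surjective, $\psi$ is an isomorphism.
\end{proof}

\section{An obstruction in dimension $2d-2$}\label{sect:obstruction}

We follow the idea of \cite{BKK}, which is to apply an obstruction of van Kampen--Flores type at large scale in a universal cover. There the cover is a manifold. Here a substitute for local coordinates is provided by the mean and the variance, at the cost of one dimension.

Let $X\subseteq\RR^n$ be finite with $\rips(X)$ connected, and let $\widetilde\rips$ be the universal cover of $\rips(X)$. Let $\theta\colon\widetilde\rips\to\RR^{n+1}$ be the covering map followed by $(p,\var)$. Put
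\[Z=\{(\lambda,\mu)\in\widetilde\rips\times\widetilde\rips:\ \theta(\lambda)=\theta(\mu)\}.\]
Let $Z_0\subseteq Z$ consist of the pairs for which some vertex of $\supp\lambda$ is equal or adjacent in $\widetilde\rips$ to some vertex of $\supp\mu$.

\begin{lemma}\label{lem:clopen}
The set $Z_0$ is open and closed in $Z$.
\end{lemma}
\begin{proof}
It is open because it is defined by the positivity of barycentric coordinates. Let $(\lambda,\mu)\in Z_0$, with equal or adjacent vertices $a\in\supp\lambda$ and $b\in\supp\mu$. Lemma~\ref{lem:var}, applied in $\rips(X)$, gives a vertex $b'$ with $\mu(b')\geq\kappa$ whose image is close to that of $a$. The images of $a,b,b'$ form a face. Lifting this face shows that $b'$ is equal or adjacent to $a$. The variances are equal, so we can exchange the roles of $\lambda$ and $\mu$ and find a vertex $a'$, equal or adjacent to $b'$, with $\lambda(a')\geq\kappa$. Thus $Z_0$ is the union, over equal or adjacent vertices $a',b'$, of the closed subsets $\{\lambda(a')\geq\kappa,\ \mu(b')\geq\kappa\}$ of $Z$. This union is locally finite.
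\end{proof}

The next theorem implies Theorem~\ref{thm:dim}(b).

\begin{theorem}
If $X\subseteq\RR^n$ is finite and some map $f\colon(S^1\vee S^1)^d\to\rips(X)$ is injective on fundamental groups, then $n\geq2d-1$.
\end{theorem}
\begin{proof}
We may assume that $\rips(X)$ is connected. Lift $f$ to $\tilde f\colon\mathcal T^d\to\widetilde\rips$, where $\mathcal T$ is the $4$-valent tree. The fundamental group of $(S^1\vee S^1)^d$ acts cocompactly on $\mathcal T^d$ and, by injectivity, properly on $\widetilde\rips$. So there is an integer $\ell$ such that $(\tilde f(x),\tilde f(y))\notin Z_0$ whenever $x$ and $y$ are at distance at least $\ell$ in some coordinate.

Choose a tripod in $\mathcal T$ with legs of length $\ell$. Divide the unit circle into six equal arcs, and map it to the tripod by alternately resting at a leaf and travelling to the next leaf. Of two antipodal points, one is sent to a leaf and the other to the path between the remaining two leaves. Extending over the disc, we get $t\colon D^2\to\mathcal T$ such that $t(z)$ and $t(-z)$ are at distance at least $\ell$ for all $z\in\partial D^2$.

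Let $\Delta=(D^2)^d\subseteq\RR^{2d}$ and $\Phi=\tilde f\circ(t\times\dots\times t)\colon\Delta\to\widetilde\rips$. Consider the odd map
\[\Psi\colon\Delta\to\RR^{n+1},\qquad\Psi(z)=\theta(\Phi(z))-\theta(\Phi(-z)).\]
By Lemma~\ref{lem:clopen}, the set $J=\{z:(\Phi(z),\Phi(-z))\in Z_0\}$ is open and closed in the compact set $\Psi^{-1}(0)$. It is symmetric, contains $0$, and misses $\partial\Delta$. For small $\eta>0$, the $\eta$-neighbourhood $\Omega$ of $J$ is thus a bounded symmetric open subset of $\RR^{2d}$ containing $0$, and $\Psi$ has no zero on $\partial\Omega$. By the Borsuk--Ulam theorem for such sets \cite[\S4]{Dei}, every continuous odd map $\partial\Omega\to\RR^m$ with $m<2d$ has a zero. Hence $n+1\geq2d$.
\end{proof}

\section{Closing remarks}

Theorem~\ref{thm:epi} prescribes the homotopy type of the Rips complex, but only the fundamental group of the shadow. The construction may create cavities in the shadow, and we do not know whether they can be avoided.

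\begin{problem}
Is there a finite set $X\subseteq\RR^3$ with contractible shadow for which $H_1(\rips(X);\ZZ)$ has torsion?
\end{problem}

The homomorphisms $p_*$ are now classified for $n\leq3$. In higher dimensions Theorem~\ref{thm:kernel}(b) bounds the kernel but says nothing about the image.

\begin{problem}
Does every homomorphism between finitely presented groups occur as $p_*$ for a finite subset of $\RR^4$?
\end{problem}

\end{document}
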